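\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Minimal discs and volume growth in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Jordan curve at infinity of a Hadamard manifold bounds a
proper minimal disc, assuming a negative upper bound for the radial curvature
and an upper bound for the volume of balls. In dimension three it suffices that
$-\exp(e^{r}/r^{1+\varepsilon})\leq K\leq-1$, and we show by an example that
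$-\exp(Ce^{r})\leq K\leq-1$ does not suffice.
\end{abstract}

\section{Introduction}

Anderson proved that closed submanifolds at infinity of hyperbolic space bound
area minimizing currents \cite{A1}, and he constructed solutions of disc type
in dimension three \cite{A2}. The theory for currents was extended to Gromov
hyperbolic Hadamard manifolds of bounded geometry by Bangert and Lang
\cite{BL}, \cite{La}, and recently to conformally compact manifolds by Wood
\cite{W}; see \cite{Co} for a survey. The work closest to ours is that of
Ripoll and Tomi \cite{RT}, who treat discs in manifolds of unbounded curvature.
Their hypotheses make the metric bi-Lipschitz equivalent to a rotationally
symmetric one. For a rectifiable curve $\Gamma$ at infinity they find a proper
minimal disc whose Sobolev trace parametrizes $\Gamma$. They leave open whether
its asymptotic boundary equals $\Gamma$, and prove that it does if the manifold
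is strictly convex at infinity.

Strict convexity at infinity is also the hypothesis under which Casteras,
Holopainen and Ripoll \cite{CHR} solve the problem for currents. When $K\leq-1$
it has been verified under lower curvature bounds of order $-e^{2r}$, up to
powers of $r$ (\cite{RTe}, \cite{CHR}, improving on \cite{A3}; compare
\cite{Hs}). It fails in the examples of Ancona \cite{An} and Borb\'{e}ly
\cite{Bo}. The curvature of the latter tends to $-\infty$ faster than
$-\exp(\frac12e^{2r})$, see the introduction of \cite{CHR}.

In this paper the lower curvature bound is replaced by a bound for the volume,
arbitrary Jordan curves are admitted, and the boundary values are attained
continuously. We also determine the exponent at which solvability in dimension
three, and convexity at infinity, break down. The main tool is a smoothing of
distance functions whose error depends only on the logarithm of a volume.

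Let $(N^{n},g)$, $n\geq3$, be a smooth Hadamard manifold and $\overline
{N}=N\cup\partial_{\infty}N$ its compactification with the cone topology. Fix
$o\in N$, put $r=d(o,\cdot)$, $B_{t}=\{r\leq t\}$ and $S_{t}=\partial B_{t}$.
We assume that the radial sectional curvatures satisfy
\begin{equation}
K(\nabla r(x),Y)\leq-a(r(x))^{2}\qquad(x\neq o,\ Y\perp\nabla r(x)) \label{K}
\end{equation}
with a positive non-decreasing function $a$ on $[0,\infty)$, and we scale the
metric so that $a\geq1$. A \emph{minimal disc} is a non-constant conformal
harmonic map of the open unit disc $D$ into $N$. It is \emph{area minimizing}
if its restriction to each compact subdisc has least area among all discs with
the same boundary.

\begin{theorem}\label{T1}
Assume (\ref{K}) and
\begin{equation}
\limsup_{t\rightarrow\infty}\frac{\log\log\vol B_{t}}{t\,a(t)}<2. \label{V1}
\end{equation}
Then for every Jordan curve $\Gamma\subset\partial_{\infty}N$ there is a
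proper, area minimizing minimal disc $u:D\rightarrow N$ which extends to a
continuous map $\overline{D}\rightarrow\overline{N}$ taking $\partial D$
homeomorphically onto $\Gamma$. In particular $\partial_{\infty}u(D)=\Gamma$.
If $n=3$, then $u$ is an embedding.
\end{theorem}

\begin{remark}
The hypotheses of \cite{RT} are (\ref{K}) and $(k^{-}+a^{2})/a\in L^{1}$, where
$k^{-}(t)$ is the least radial curvature on $S_{t}$. By the Jacobi field
estimate in Section 2 of \cite{RT} they imply $\log\vol B_{t}\leq Ct\,a(t)$ for
large $t$, so that the upper limit in (\ref{V1}) is zero. For rectifiable
$\Gamma$ our disc may be taken to be a limit of the discs used there, and then
their energy estimate gives $u\in H_{2}^{1}$ in their ball model. Thus Theorem
\ref{T1} contains both theorems of \cite{RT}, and it yields the equality
$\partial_{\infty}u(D)=\Gamma$ without a convexity assumption. For $a\equiv1$,
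Bishop's inequality shows that (\ref{V1}) follows from $\operatorname{Ric}
\geq-Ce^{(4-\varepsilon)r}$.
\end{remark}

Following \cite{RTe}, $N$ satisfies the \emph{strict convexity condition} if
for each open $U\subset\partial_{\infty}N$ and each $\zeta\in U$ there is an
open set $\Omega\subset N$ with $C^{2}$ boundary and convex complement such
that $\zeta\in\operatorname{Int}\partial_{\infty}\Omega\subset U$. This
condition, and the existence of discs in dimension three, hold far beyond
(\ref{V1}).

\begin{theorem}\label{T2}
Assume (\ref{K}), and let $\ell$ be a positive non-decreasing function with
\begin{equation}
\log\log\vol B_{t}\leq2a(t)\ell(t)\ \text{ for large }t,\qquad\int_{0}^{\infty
}e^{-t}\ell(t)\,dt<\infty. \label{V2}
\end{equation}

(i) $N$ satisfies the strict convexity condition.

(ii) If $n=3$, then for every Jordan curve $\Gamma\subset\partial_{\infty}N$
there is a properly embedded minimal disc which extends to a continuous map
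$\overline{D}\rightarrow\overline{N}$ whose boundary values parametrize
$\Gamma$ weakly monotonically.
\end{theorem}

Condition (\ref{V2}) follows from (\ref{V1}). It also holds if
$\operatorname{Ric}\geq-\exp(e^{r}/r^{1+\varepsilon})$ outside a compact set.
By (i), the existence theorems for currents in \cite{CHR} apply to these
manifolds and, if $K\leq-1$, so do the results of \cite{RTe} on the asymptotic
Dirichlet problem. The factor $r^{-1-\varepsilon}$ cannot be replaced by a
constant:

\begin{theorem}\label{T3}
For each $n\geq3$ there are a Hadamard manifold $N^{n}$ with
\[
-\exp(Ce^{r})\leq K\leq-1
\]
and a point $\xi\in\partial_{\infty}N$ which lies in the asymptotic boundary of
every proper, possibly branched, minimal surface without boundary in $N$. Hence
no Jordan curve in $\partial_{\infty}N\setminus\{\xi\}$ is the asymptotic
boundary of such a surface.
\end{theorem}

For $n=3$ this manifold violates the strict convexity condition, by \cite{CHR}.
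We leave two questions open. The first concerns the growth rates between
Theorems \ref{T2} and \ref{T3}. The second is whether (\ref{V2}) suffices for
discs when $n\geq4$. Remark \ref{bubble} shows that the constant $2$ in
(\ref{V1}) is optimal for the key lemma in the proof of Theorem \ref{T1}, but
not that it is needed for existence.

\section{Differential geometric preliminaries}

In Sections 2--5 we assume (\ref{K}) and (\ref{V2}), and $C,C_{1}$ denote
absolute constants. We write $d_{p}=d(p,\cdot)$ and
\[
(x|y)=\tfrac12\left(r(x)+r(y)-d(x,y)\right).
\]
Let $\pi_{\sigma}:\overline{N}\setminus\{o\}\rightarrow S_{\sigma}$ be the
radial projection, and $\delta_{\sigma}(x,y)$ the intrinsic distance in
$S_{\sigma}$ between $\pi_{\sigma}x$ and $\pi_{\sigma}y$. Comparison for the
Riccati equation along the rays from $o$ gives
\begin{align}
\Hess r&\geq g-dr^{2}, \label{H1}\\
\Hess r&\geq a(s)\tanh\left(a(s)(r-s)\right)(g-dr^{2})\quad\text{where }r\geq
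s. \label{H2}
\end{align}
If $v$ is a conformal harmonic map with tangent plane $P$, and $f\in C^{2}$,
then
\begin{equation}
\Delta(f\circ v)=\tfrac12|dv|^{2}\tr_{P}\Hess f. \label{lap}
\end{equation}

\begin{lemma}\label{angle}
(i) If $p\in B_{s}$, then $|\nabla d_{p}-\nabla r|\leq3e^{-a(s)(r-s)}$ outside
$B_{s}$.

(ii) If $(x|y)\geq\sigma>0$, then $\delta_{\sigma}(x,y)\leq\pi e^{\sigma
-(x|y)}$.
\end{lemma}

\begin{proof}
Along a unit speed geodesic $c$ let $\alpha$ be the angle between $c^{\prime}$
and $\nabla r$. Then $(r\circ c)^{\prime}=\cos\alpha$ and $(\cos\alpha
)^{\prime}=\Hess r(c^{\prime},c^{\prime})$.

(i) Let $c$ start at $p$. After it has left $B_{s}$ we have $\cos\alpha>0$ by
convexity of $r$, and (\ref{H2}) shows that $\sin^{2}\alpha\,\cosh
^{2}(a(s)(r-s))$ is non-increasing. Hence
\[
|\nabla d_{p}-\nabla r|=2\sin\frac{\alpha}{2}\leq\sqrt{2}\sin\alpha\leq
\frac{\sqrt{2}}{\cosh(a(s)(r-s))}.
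\]

(ii) Let $c(\tau)$ be the complete geodesic through $x$ and $y$, with $c(0)$
nearest to $o$. We may assume that it misses $o$. By (\ref{H1}), $(\cos
\alpha)^{\prime}\geq1-\cos^{2}\alpha$. So $\sin\alpha\leq1/\cosh\tau$ and
$\int\sin\alpha\,d\tau\leq\pi$. On the segment from $x$ to $y$ we have
$r\geq(x|y)$ by the triangle inequality, and $|d\pi_{\sigma}(c^{\prime})|\leq
e^{\sigma-r}\sin\alpha$ by (\ref{H1}). Integration gives the claim.
\end{proof}

Let $c_{n}$ be the volume of the Euclidean unit ball; every unit ball of $N$
has volume at least $c_{n}$. Fix $s_{0}>1$ such that for $s\geq s_{0}$ the
first inequality in (\ref{V2}) holds and $\vol B_{s}\geq\max(e,1/c_{n})$. The
next lemma is the only place where the volume enters. It rests on the familiar
approximation of a maximum by the logarithm of an integral of exponentials.

\begin{lemma}\label{cut}
Let $s\geq s_{0}$ and $Q\subset S_{s-1}$. There is a smooth function
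$\chi:N\setminus B_{s}\rightarrow[0,1]$ such that

(i) $\chi(x)=0$ if $\pi_{s-1}x\in Q$;

(ii) $\chi=1$ near $x$ if $(x|q)\leq s-5$ for all $q\in Q$;

(iii) $|\nabla\chi|\leq C$ and $\Hess\chi\geq-C(\Hess r+g)$ where $r\geq
s+\ell(s)$.
\end{lemma}

\begin{proof}
If $Q$ is empty take $\chi=1$. Otherwise let $Q^{\prime}\subset B_{s}$ be the
open $1$-neighborhood of $Q$ and put
\[
\lambda=\log\vol B_{s},\qquad m(x)=\frac{1}{\lambda}\log\int_{Q^{\prime}
}e^{2\lambda(x|p)}\,dp .
\]
The function $p\mapsto(x|p)$ is $1$-Lipschitz. If $q=\pi_{s-1}x\in Q$, then
$(x|p)\geq s-2$ on the unit ball about $q$, so $m(x)\geq2s-4+\lambda^{-1}\log
c_{n}\geq2s-5$. In the situation of (ii) we have $(x|p)\leq s-4$ on
$Q^{\prime}$, so $m(x)\leq2s-7$. Thus (i) and (ii) hold for $\chi=\eta(2s-m)$,
where $\eta$ is a fixed smooth non-decreasing function, equal to $0$ on
$(-\infty,5]$ and to $1$ on $[6,\infty)$.

Let $\nu$ be the probability measure on $Q^{\prime}$ with density proportional
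to $e^{2\lambda(x|p)}$, and let $X_{p}=\nabla r-\nabla d_{p}$ at $x$.
Differentiation gives $\nabla m=\int X_{p}\,d\nu$ and
\[
\Hess m(Y,Y)=\int(\Hess r-\Hess d_{p})(Y,Y)\,d\nu+\lambda\int\langle
X_{p},Y\rangle^{2}d\nu-\lambda\langle\nabla m,Y\rangle^{2}.
\]
If $r(x)\geq s+\ell(s)$, then $|X_{p}|\leq3e^{-a(s)\ell(s)}\leq3\lambda^{-1/2}$
by Lemma \ref{angle} (i) and (\ref{V2}). Since $\Hess d_{p}\geq0$, we get
$|\nabla m|\leq3$ and $\Hess m\leq\Hess r+9g$. As $\eta^{\prime}\geq0$ and
$\Hess r\geq0$, (iii) follows.
\end{proof}

We now assemble barriers from these functions. The summation of small angular
errors goes back to \cite{A3}, and the correction of a smoothed angular
function by a radial one is used in \cite{AS} and \cite{CHR}. For integers $j$
put
\[
R_{j}=j+\ell(j),\qquad\varepsilon_{j}=\sum_{i\geq j}e^{-i}(R_{i+1}-R_{i}).
\]
Then $R_{j+1}-R_{j}\geq1$, and $\varepsilon_{j}<\infty$ by (\ref{V2}).

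\begin{proposition}\label{bar}
Let $\sigma\geq1$, let $j\geq\max(\sigma+5,s_{0})$ be an integer, and let
$w:\overline{N}\setminus\{o\}\rightarrow[0,1]$ satisfy $|w(x)-w(y)|\leq
\delta_{\sigma}(x,y)$. There is a continuous function $\Psi:\overline
{N}\rightarrow[0,1]$ such that

(i) $\Psi=w$ on $\partial_{\infty}N$, and $\Psi\geq w-Ce^{\sigma}
\varepsilon_{j}-2e^{-(r-R_{j})/2}$ where $r\geq R_{j}$;

(ii) $\Psi\circ v$ is subharmonic for every minimal disc $v$;

(iii) for $0<c<1$ the set $N\cap\{\Psi\leq c\}$ is convex and has $C^{2}$
boundary.
\end{proposition}

\begin{proof}
For integers $i\geq j$ put $\mu_{i}=e^{\sigma-i}$. For $k=0,1,\dots$ let
$\chi_{k}$ be given by Lemma \ref{cut} with $s=i$ and $Q=S_{i-1}\cap\{w\leq
k\mu_{i}\}$. If $w(x)\leq k\mu_{i}$, then $\chi_{k}(x)=0$. If $w(x)>(k+\pi
e^{5})\mu_{i}$, then $\delta_{\sigma}(x,q)>\pi e^{\sigma-(i-5)}$ for all $q\in
Q$. Hence $(x|q)<i-5$ by Lemma \ref{angle} (ii), and $\chi_{k}=1$ near $x$.
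Therefore
\[
\Phi_{i}=\mu_{i}\Big(\sum_{k\geq0}\chi_{k}-1\Big)
\]
is a finite sum, and $w-C\mu_{i}\leq\Phi_{i}\leq w$. At any point, all but at
most $\pi e^{5}+1$ of the $\chi_{k}$ either are locally constant or attain
their minimum. So on $\{r\geq R_{i}\}$
\[
|\nabla\Phi_{i}|\leq C\mu_{i},\qquad\Hess\Phi_{i}\geq-C\mu_{i}(\Hess r+g).
\]

Define $\Phi=\Phi_{j}$ for $R_{j}\leq r\leq R_{j+1}$ and, for $i>j$,
\[
\Phi=\Phi_{i-1}+\eta(r-R_{i})(\Phi_{i}-\Phi_{i-1})\qquad(R_{i}\leq r\leq
R_{i+1}),
\]
where now $\eta$ increases smoothly from $0$ on $(-\infty,0]$ to $1$ on
$[1,\infty)$. Let $\mu(t)$ be the piecewise linear function with $\mu
(R_{i})=\mu_{i}$. It decreases, and both $\mu(R_{j})$ and $\int_{R_{j}}
^{\infty}\mu$ are at most $e^{\sigma}\varepsilon_{j}$. Since $|\Phi_{i}
-\Phi_{i-1}|\leq C\mu_{i}$ and $\Hess r\geq0$, the smooth function $\Phi$
satisfies
\[
w-C_{1}\mu(r)\leq\Phi\leq w,\quad|\nabla\Phi|\leq C_{1}\mu(r),\quad\Hess
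\Phi\geq-C_{1}\mu(r)(\Hess r+g).
\]

Let $\psi$ be the solution of
\[
\psi^{\prime\prime}+\tfrac12\psi^{\prime}=5C_{1}\mu,\qquad\psi^{\prime}
(R_{j})=1+10C_{1}\mu(R_{j}),\qquad\psi(\infty)=0 .
\]
Variation of constants and the monotonicity of $\mu$ give $\psi^{\prime}
\geq10C_{1}\mu$ and
\[
2e^{-(t-R_{j})/2}\leq-\psi(t)\leq2e^{-(t-R_{j})/2}+30C_{1}e^{\sigma
}\varepsilon_{j}.
\]
The function $\Psi_{0}=\Phi+\psi(r)$ is thus negative near $S_{R_{j}}$. We put
$\Psi=\max(\Psi_{0},0)$ outside $B_{R_{j}}$ and $\Psi=0$ on $B_{R_{j}}$. As
$\Psi_{0}-w\rightarrow0$ uniformly for $r\rightarrow\infty$, (i) holds.

From $\psi^{\prime\prime}\geq-\psi^{\prime}/2$ and (\ref{H1}) we obtain
\[
\Hess\Psi_{0}\geq\psi^{\prime}\left(\tfrac{9}{10}\Hess r-\tfrac{1}{10}
g-\tfrac12dr^{2}\right)\geq\psi^{\prime}\left(\tfrac45g-\tfrac75dr^{2}\right).
\]
The right hand side has positive trace on every $2$-plane, so (ii) follows from
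(\ref{lap}). Finally $|\nabla\Phi|\leq\psi^{\prime}/10$, so $\nabla\Psi_{0}
\neq0$. If $Y\neq0$ and $d\Psi_{0}(Y)=0$, then $|dr(Y)|\leq|Y|/10$ and hence
$\Hess\Psi_{0}(Y,Y)>0$. Thus $\Psi$ has no positive local maximum along a
geodesic, which proves (iii).
\end{proof}

For $\zeta\in\partial_{\infty}N$ we denote by $\Psi_{\zeta}$ a function given
by the proposition for $\sigma=1$ and $w=\max(0,1-\delta_{1}(\cdot,\zeta))$. On
$\partial_{\infty}N$ it takes the value $1$ only at $\zeta$.

\section{The expanding minimal discs}

We first record a standard fact.

\begin{lemma}\label{emb}
Let $n=3$ and let $u:D\rightarrow N$ be a locally smooth limit of embedded
minimal discs. If $u$ is proper as a map into some open subset of $N$, then $u$
is an embedding.
\end{lemma}

\begin{proof}
Around a branch point, $u$ would map a thin annulus to a closed graph with at
least two sheets over a plane annulus. The same would hold for the
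approximating discs, but such a graph intersects itself. So $u$ is an
immersion. Two local sheets which meet without coinciding have a transversal
intersection, and this too would persist. Hence $u$ is a finite covering of an
embedded surface. A non-trivial deck transformation would be an isometry of the
Poincar\'{e} disc of finite order without fixed points, which is impossible.
\end{proof}

Let $\gamma:\mathbb{R}/2\pi\mathbb{Z}\rightarrow\Gamma$ be a homeomorphism.
Choose smooth Jordan curves $\gamma_{k}:\mathbb{R}/2\pi\mathbb{Z}\rightarrow
S_{k}$ which converge uniformly to $\gamma$ in $\overline{N}$. They exist by
general position if $n\geq4$, and by Carath\'{e}odory's extension theorem for
conformal maps if $n=3$. (If $\Gamma$ is rectifiable, $\gamma_{k}=\pi_{k}
\circ\gamma$ may be used instead in the proof of Theorem \ref{T1}.) Let $u_{k}$
be any minimal disc spanning $\gamma_{k}$. This means that $u_{k}$ is
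continuous on $\overline{D}$ and
\[
u_{k}(e^{i\theta})=\gamma_{k}(\varphi_{k}(\theta)),\qquad\varphi_{k}
(\theta+2\pi)=\varphi_{k}(\theta)+2\pi,
\]
with $\varphi_{k}$ continuous and non-decreasing. We normalize by
$\varphi_{k}(\theta)=\theta$ for $\theta\in\frac{2\pi}{3}\mathbb{Z}$. As in
\cite{RT}, Helly's theorem allows us to assume that $\varphi_{k}\rightarrow
\varphi$ pointwise.

In place of an energy bound we use harmonic measure, in the spirit of Douglas'
treatment of arbitrary Jordan curves \cite{Do}. Let $\omega_{z}$ be the
harmonic measure on $\partial D$ with pole $z\in D$, and $\nu_{z}$ its image
under $e^{i\theta}\mapsto\gamma(\varphi(\theta))$. By dominated convergence,
\begin{equation}
(u_{k})_{\ast}\omega_{z_{k}}\rightarrow\nu_{z}\ \text{ weakly on }
\overline{N}\quad\text{if }z_{k}\rightarrow z\in D. \label{weak}
\end{equation}
Put $\xi^{\pm}(\theta)=\gamma(\varphi(\theta\pm0))$. If $z\rightarrow
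e^{i\theta}$, every weak limit of $\nu_{z}$ is a convex combination of the
Dirac masses at $\xi^{+}(\theta)$ and $\xi^{-}(\theta)$. The weights are equal
if the approach is radial.

\begin{lemma}\label{lim}
(i) A subsequence of $(u_{k})$ converges locally smoothly to a conformal
harmonic map $u:D\rightarrow N$.

(ii) If $u$ is proper, then $\varphi$ is continuous, and $u(e^{i\theta}
)=\gamma(\varphi(\theta))$ defines a continuous extension $\overline
{D}\rightarrow\overline{N}$.
\end{lemma}

\begin{proof}
(i) By Proposition \ref{bar} (ii),
\begin{equation}
\Psi_{\zeta}(u_{k}(z))\leq\int\Psi_{\zeta}\,d\left((u_{k})_{\ast}\omega
_{z}\right). \label{sub}
\end{equation}
Suppose that, along a subsequence, $z_{k}\rightarrow z\in D$ and $u_{k}
(z_{k})\rightarrow\zeta\in\partial_{\infty}N$. Then $\int\Psi_{\zeta}\,d\nu
_{z}\geq1$ by (\ref{weak}), so $\nu_{z}$ is the Dirac mass at $\zeta$. But the
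normalization divides $\Gamma$ into three closed arcs of positive $\nu_{z}
$-measure, and one of them misses $\zeta$. Hence the $u_{k}$ are locally
uniformly bounded. The interior gradient estimate for harmonic maps with
bounded image in a Hadamard manifold \cite{Che} and elliptic regularity give
(i).

(ii) In the limit (\ref{sub}) becomes $\Psi_{\zeta}(u(z))\leq\int\Psi_{\zeta
}\,d\nu_{z}$. Let $z_{i}\rightarrow e^{i\theta}$. Since $u$ is proper, a
subsequence of $u(z_{i})$ tends to some $\zeta\in\partial_{\infty}N$, and then
$\nu_{z_{i}}$ tends to the Dirac mass at $\zeta$. A radial approach shows that
$\xi^{+}(\theta)=\xi^{-}(\theta)$. By the normalization, jumps of $\varphi$
have height at most $4\pi/3$, so $\varphi$ is continuous. For an arbitrary
approach it follows that $\zeta=\gamma(\varphi(\theta))$.
\end{proof}

\section{The exclusion of concentration and proof of Theorem \ref{T1}}

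It remains to make $u$ proper. Under (\ref{V1}) this follows because the
boundary values of a minimal disc cannot concentrate near one point at
infinity.

\begin{lemma}\label{atom}
Assume (\ref{V1}). Given $\xi\in\partial_{\infty}N$ and $\rho,\varepsilon>0$,
there are an open neighborhood $U$ of $\xi$ in $\overline{N}$ and $R>\rho$ with
the following property. If $v\in C^{0}(\overline{D},N)$ is a minimal disc with
$v(\partial D)\cap B_{R}=\emptyset$, then $(v_{\ast}\omega_{z})(U)\leq
5\varepsilon$ whenever $v(z)\in B_{\rho}$.
\end{lemma}

\begin{proof}
By (\ref{V1}) we may take $\ell(t)=\kappa t$ for $t\geq1$, with $0<\kappa<1$.
Then $\varepsilon_{j}\leq4e^{-j}$. Let $\sigma$ and $L\geq5$ be large integers,
and let $\Psi$ be given by Proposition \ref{bar} for $w=\min(1,\delta_{\sigma
}(\cdot,\xi))$ and $j=\sigma+L$. Put
\[
U=\{\Psi<\tfrac12\},\qquad R=R_{j}+L=(1+\kappa)(\sigma+L)+L .
\]
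By part (i) of the proposition we can fix $L$, independently of $\sigma$, so
that $\Psi\geq w-2\varepsilon$ on $S_{R}$.

The function $H(z)=(v_{\ast}\omega_{z})(U)$ is harmonic, and $\Psi\circ
v\leq1-H/2$ because $\Psi\circ v$ is subharmonic. Hence
\begin{equation}
H(z)\leq4\varepsilon\quad\text{if }v(z)\in S_{R}\text{ and }\delta_{\sigma
}(v(z),\xi)\geq1. \label{far}
\end{equation}
To treat the rest of $S_{R}$, put
\[
p=\pi_{\sigma}\xi,\qquad\vartheta=(1-\kappa)/4,\qquad\beta=(1-\vartheta
)d_{p}+\vartheta r .
\]
Then $|\nabla\beta|\leq1$, and $\tr_{P}\Hess\beta\geq\vartheta$ for every
$2$-plane $P$ by (\ref{H1}). So $e^{-\vartheta\beta}\circ v$ is superharmonic
outside the discrete set $v^{-1}\{o,p\}$ and, being continuous, in all of $D$.
If $x\in S_{R}$ and $\delta_{\sigma}(x,\xi)\leq1$, then $d_{p}(x)\leq
R-\sigma+1$, so
\[
\beta(x)\leq\beta_{1}:=R-(1-\vartheta)(\sigma-1).
\]
Together with (\ref{far}) and $H\leq1$ this shows that
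\[
H\leq4\varepsilon+e^{-\vartheta(\beta\circ v-\beta_{1})}
\]
on the boundary of $\{r\circ v<R\}$. This set is relatively compact in $D$, so
the inequality holds inside it. On $B_{\rho}$ we have
\[
\beta-\beta_{1}\geq(1-\vartheta)(2\sigma-\rho-1)-R=\tfrac12(1-\kappa
)\sigma-O(1),
\]
and the lemma follows on taking $\sigma$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u_{k}$ be a disc of least area spanning $\gamma_{k}$ \cite{Mo}. It lies in
the convex ball $B_{k}$. Let $u$ be the limit given by Lemma \ref{lim}. By
Lemma \ref{atom} and (\ref{weak}), for all $\rho,\varepsilon>0$ each $\xi
\in\partial_{\infty}N$ has an open neighborhood $U$ with
\begin{equation}
\nu_{z}(U)\leq5\varepsilon\quad\text{whenever }r(u(z))<\rho. \label{small}
\end{equation}
Suppose that $z_{i}\rightarrow e^{i\theta}$ and $r(u(z_{i}))<\rho$. Apply
(\ref{small}) with $\varepsilon=1/20$ to the two points $\xi^{\pm}(\theta)$. We
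obtain neighborhoods $U^{\pm}$ with $\nu_{z_{i}}(U^{+}\cup U^{-})\leq1/2$,
whereas this measure tends to $1$. So $u$ is proper, and Lemma \ref{lim} (ii)
applies. By (\ref{small}) the measure $\nu_{0}$ has no atoms. Hence $\varphi$
is strictly increasing, and $u$ maps $\partial D$ homeomorphically onto
$\Gamma$.

On the boundary of a compact subdisc, $u_{k}$ and $u$ are joined by annuli
whose area tends to zero. Thus $u$ inherits the minimizing property. If $n=3$,
the $u_{k}$ are embeddings by \cite{MY}, and so is $u$ by Lemma \ref{emb}.
\end{proof}

\begin{remark}\label{bubble}
Lemma \ref{atom} becomes false if $2$ is replaced in (\ref{V1}) by any larger
number. On $(0,\infty)\times\mathbb{R}^{2}$, with polar coordinates $(x,\theta
)$ in the second factor, consider
\[
y^{-2}\left(dy^{2}+dx^{2}+f(x)^{2}d\theta^{2}\right),\qquad f(x)=x\exp
\left((1+x^{2})^{1+\varepsilon/2}-1\right).
\]
As $f$ is convex, $K\leq-1$. Moreover $\log\vol B_{t}=O(e^{(2+\varepsilon)t})$.
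A graph $y=y(x)$ is minimal if $(fy^{\prime}/W)^{\prime}=-2f/(yW)$, where
$W=\sqrt{1+y^{\prime2}}$. The function $I=f^{-1}\int_{0}^{x}f$ is bounded and
integrable. If $y(0)$ is large and $y^{\prime}(0)=0$, the equation gives
$|y^{\prime}|\leq8I/y(0)$ as long as $y\geq y(0)/2$, and hence for all $x$. We
obtain a properly embedded minimal plane with a single point at infinity. Its
large subdiscs violate the lemma.
\end{remark}

\section{Proof of Theorem \ref{T2}}

For (i) take $\Omega=N\cap\{\Psi_{\zeta}>c\}$ with $c$ close to $1$, and use
Proposition \ref{bar} (i) and (iii).

For (ii) we replace the discs of least area by extremal ones, an idea which
goes back to \cite{MY} and \cite{Li}. We use two known facts. Let $W$ be a
compact domain in $N^{3}$ which is mean convex in the sense of \cite{MY}. Here
this will mean that $W$ is a ball $B_{k}$, or is cut out of $B_{k}$ by a smooth
embedded minimal surface with boundary in $S_{k}$. Let $\Gamma^{\prime}
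\subset\partial W$ be a smooth Jordan curve which is contractible in $W$. Then:

(A) $\Gamma^{\prime}$ bounds a smooth embedded minimal disc in $W$ \cite{MY}.

(B) Among the integral currents in $W$ with boundary $\Gamma^{\prime}$ there is
one of least area, and it is a smooth embedded minimal surface with boundary
$\Gamma^{\prime}$ (see \cite{Fe}, and \cite{HS} for the boundary regularity).

\begin{lemma}\label{ext}
Let $n=3$. Every smooth Jordan curve $\Gamma^{\prime}\subset S_{k}$ bounds an
embedded minimal disc $\Sigma$ with $\area(\Sigma\cap B_{t})\leq\area S_{t}$
for all $t<k$.
\end{lemma}

\begin{proof}
Fix one of the two discs $E\subset S_{k}$ bounded by $\Gamma^{\prime}$. Let
$\Sigma$ be a compact embedded minimal surface with boundary $\Gamma^{\prime}$.
Since $r^{2}$ is strictly convex, $\Sigma$ is connected, lies in $B_{k}$, and
meets $S_{k}$ only along $\Gamma^{\prime}$ and transversally. So $\Sigma\cup E$
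bounds a mean convex domain $W(\Sigma)$, in which $\Gamma^{\prime}$ is
contractible.

By (A) the family $\mathcal{F}$ of smooth embedded minimal discs with boundary
$\Gamma^{\prime}$ is not empty. We claim that $\vol W(\Sigma)$ attains its
minimum on $\mathcal{F}$. As $\Delta_{\Sigma}r^{2}\geq4$, all members have area
at most $\frac{k}{2}\operatorname{length}(\Gamma^{\prime})$. Parametrize a
minimizing sequence conformally, with a three point condition. By the
Courant--Lebesgue lemma a subsequence converges uniformly on $\partial D$. It
then converges uniformly on $\overline{D}$, because the distance between two
harmonic maps into $N$ is subharmonic. The limit is a minimal disc of finite
area spanning $\Gamma^{\prime}$, so it is smooth up to the boundary \cite{HH}.
It has no boundary branch points by Hopf's lemma applied to $r^{2}$, and it is
embedded by Lemma \ref{emb}. The volumes converge, and the claim follows.

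Let $\Sigma$ be a minimizer. Let $\Sigma^{\prime}$ be given by (B) in
$W(\Sigma)$, and $\Sigma^{\prime\prime}\in\mathcal{F}$ by (A) in $W(\Sigma
^{\prime})$. Then $W(\Sigma^{\prime\prime})\subset W(\Sigma^{\prime})\subset
W(\Sigma)$, and by the choice of $\Sigma$ the three domains coincide. Thus
$\Sigma=\Sigma^{\prime}$ has least area in $W(\Sigma)$. Comparison with
$(\Sigma\setminus B_{t})\cup(S_{t}\cap W(\Sigma))$ proves the estimate.
\end{proof}

Let now $u_{k}$ parametrize the disc given by Lemma \ref{ext} for the curve
$\gamma_{k}$, and let $u$ be the limit given by Lemma \ref{lim}. By Lemmas
\ref{emb} and \ref{lim} it suffices to show that $u$ is proper. With the area
bound at hand, this follows as in Section 3 of \cite{RT}.

Let $R>2+r(u(0))$. For $k>2R$ the functions $\max(2R-r\circ u_{k},0)$ have
compact support in $D$, and their Dirichlet integrals are at most $\area
S_{2R}$. Hence $f=\max(2R-r\circ u,0)$ belongs to the Sobolev space
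$H_{0}^{1}(D)$. In particular $u$ is not constant. By Fatou's lemma, $u$ has
finite area on $\{f>0\}$. Put
\[
I(t)=\int_{0}^{2\pi}f(te^{i\theta})^{2}d\theta,\qquad J(t)=\int_{0}^{2\pi
}\left(\partial_{\theta}f(te^{i\theta})\right)^{2}d\theta .
\]
Near $t=1$ the function $J$ is integrable, and so is $I/(1-t)^{2}$ by Hardy's
inequality. Therefore $(I+\sqrt{IJ})/(1-t)$ is integrable, and $I+\sqrt
{IJ}\rightarrow0$ along a sequence $t_{i}\uparrow1$. Since $f^{2}\leq
I+2\sqrt{IJ}$ on the circle $|z|=t$, we may assume that $u$ maps all the
circles $|z|=t_{i}$ outside $B_{2R-1}$.

If the annulus $t_{i}<|z|<t_{i+1}$ contains a point of $u^{-1}(B_{R})$, then by
the monotonicity formula it contributes at least $\pi(R-1)^{2}$ to the area of
$u$ on $\{f>0\}$. This happens for only finitely many $i$. So $u^{-1}(B_{R})$
is compact, and Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}

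As in Borb\'{e}ly's example \cite{Bo}, we use a warped product over a
hyperbolic half-plane. Let $g_{0}=d\rho^{2}+\cosh^{2}\rho\,ds^{2}$ for
$\rho\geq0$, $s\in\mathbb{R}$, and let
\[
g=g_{0}+h(\rho,s)^{2}d\theta^{2},\qquad\theta\in\mathbb{S}^{n-2},\qquad
h=\sinh\rho+\sum_{j\geq1}h_{j}.
\]
Write $c=\cosh\rho$ and $T=\tanh\rho$. Put $b_{1}=10$, $b_{j+1}=e^{2b_{j}}$,
$A_{j}=e^{5b_{j}}$, $\tau_{j}=T-1+b_{j}^{-2}$, and
\[
h_{j}=c\,\exp\Big(A_{j}(s+j+1)+8A_{j}\sqrt{\tau_{j}}-\frac{1}{\tau_{j}}
\Big)\ \text{ if }\tau_{j}>0,\qquad h_{j}=0\ \text{ otherwise}.
\]
Each $h_{j}$ is smooth and vanishes for $\rho\leq\log b_{j}$. So $g$ is a
smooth metric on $\mathbb{R}^{n}$, hyperbolic for $\rho\leq2$. It is complete
since $h\geq\sinh\rho$. Let $o$ be the point $\rho=s=0$. The half-planes
$\theta=\mathrm{const}$ are totally geodesic, so the rays from $o$, and hence
the compactification, are those of hyperbolic space. Let $\xi$ be the end point
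$s=+\infty$ of the axis $\rho=0$. On any set which does not accumulate at
$\xi$, the function $s$ is bounded above.

\medskip\noindent\emph{The upper curvature bound.} By the formulas of
\cite{BO}, the eigenvalues of the curvature operator are $-1$, the eigenvalues
of $-\Hess_{0}h/h$ and, if $n\geq4$, $(1-|\nabla h|^{2})/h^{2}$. Here
$\Hess_{0}$ refers to $g_{0}$. Fix $j$, drop the index from $A_{j}$ and
$\tau_{j}$, and put $p=4A\tau^{-1/2}+\tau^{-2}$, $p^{\prime}=dp/d\tau$. Where
$\tau>0$ we have
\begin{equation}
\partial_{s}h_{j}=Ah_{j},\qquad\partial_{\rho}h_{j}=(T+p/c^{2})h_{j},
\label{grad}
\end{equation}
and, in the orthonormal frame $\partial_{\rho},\,c^{-1}\partial_{s}$,
\begin{equation}
\frac{\Hess_{0}h_{j}}{h_{j}}-g_{0}=
\begin{pmatrix}
(p^{2}+p^{\prime})/c^{4} & Ap/c^{3}\\
Ap/c^{3} & (A^{2}-1+Tp)/c^{2}
\end{pmatrix}. \label{mat}
\end{equation}
Since $\tau\leq1/100$, we have $Tp-1\geq p/2$ and $0\leq-p^{\prime}\leq2p/\tau
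$. The last entry of (\ref{mat}) is positive, and $c^{6}$ times the determinant
equals
\[
p^{2}(Tp-1)+p^{\prime}(A^{2}-1+Tp)\geq\frac{p}{2}\Big(p^{2}-\frac{4A^{2}}{\tau
}-\frac{4p}{\tau}\Big)\geq0,
\]
because $4A^{2}/\tau\leq p^{2}/4$ and $4/\tau\leq p/25$. As $\Hess_{0}\sinh
\rho=\sinh\rho\,g_{0}$, it follows that $\Hess_{0}h\geq hg_{0}$. In particular
$(\partial_{\rho}h)^{2}-h^{2}$ is non-decreasing in $\rho$, so $|\nabla
h|^{2}\geq1+h^{2}$. Hence $K\leq-1$.

\medskip\noindent\emph{The lower curvature bound.} At a point at distance $r$
from $o$ we have $\rho,|s|\leq r$. Only terms with $b_{j}\leq e^{r}$ contribute
to $h$, and for these $j\leq e^{r}$ and $A\leq\exp(5e^{r})$. By (\ref{grad})
and (\ref{mat}),
\[
|\nabla h_{j}|+|\Hess_{0}h_{j}|\leq CA^{2}\tau^{-4}h_{j}.
\]
Put $L=2A(r+j+2)$. If $1/\tau\leq L$, then $\tau^{-4}h_{j}\leq L^{4}h$.
Otherwise $h_{j}\leq c\,e^{-1/(2\tau)}$, and $\tau^{-4}h_{j}\leq Cc\leq2Ch$.
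Summing over $j$, we get $|\nabla h|+|\Hess_{0}h|\leq\exp(Ce^{r})h$ for
$\rho\geq2$. Hence $K\geq-\exp(Ce^{r})$ with a larger $C$.

\medskip\noindent\emph{The barrier.} Suppose that $u:M\rightarrow N$ is a
proper, possibly branched, minimal immersion of a connected surface without
boundary, and that $\xi\notin\partial_{\infty}u(M)$. Choose $j_{0}$ so large
that $u(M)$ contains a point with $s>-j_{0}$ and $\rho<b_{j_{0}}$. Choose a
smooth function $\Theta(\rho)$ with $\Theta(0)=0$, $\Theta(\infty)=\infty$ and
$|\Theta^{\prime\prime}|\leq1$, such that
\[
0\leq\Theta^{\prime}\leq\frac{1}{20b_{j}}\ \text{ on }(b_{j},2b_{j})\text{ for
}j\geq j_{0},\qquad\Theta^{\prime}=0\ \text{ elsewhere}.
\]
Put $Z=s-\Theta(\rho)$. We claim that on $\{Z>-j_{0}\}$
\begin{equation}
\tr_{P}\Hess Z\geq0\quad\text{for every $2$-plane }P\subset\ker dZ.
\label{claim}
\end{equation}
By continuity we may assume $\rho>0$. On $\ker dZ$ the Hessian has the simple
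eigenvalue $\kappa_{1}=\Hess_{0}Z(e,e)$, where $e$ is the unit tangent of the
level curve in the half-plane, and the eigenvalue $\kappa_{2}=\langle\nabla
Z,\nabla h\rangle/h$ in the directions of the fibre. Outside the intervals
$(b_{j},2b_{j})$, $j\geq j_{0}$, we have $\kappa_{1}=0$ and $\kappa_{2}
=\partial_{s}h/(c^{2}h)\geq0$.

Let $b_{j}<\rho<2b_{j}$ with $j\geq j_{0}$. Then $\kappa_{1}\geq-2$, $s\geq
Z>-j$, and $h_{i}=0$ for $i>j$. For $i\leq j$ we have $\frac12b_{i}^{-2}
\leq\tau_{i}\leq b_{i}^{-2}$. Hence the corresponding $p$ is at most
$10A_{i}b_{i}$, and
\[
c\,e^{A_{i}(s+i+1)}\leq h_{i}\leq c\,e^{A_{i}(s+i+2)}.
\]
Thus $h_{i}/h_{j}\leq e^{A_{i}-A_{j}}$ for $i<j$, and $\sinh\rho\leq e^{-A_{j}
}h_{j}$, so that $h_{j}\geq h/2$. By (\ref{grad}),
\[
\langle\nabla Z,\nabla h_{i}\rangle\geq\Big(\frac{A_{i}}{2c^{2}}-1\Big)h_{i}
\quad(i\leq j),\qquad\langle\nabla Z,\nabla\sinh\rho\rangle\geq-\sinh\rho .
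\]
Since $c\leq e^{2b_{j}}$, we obtain $\kappa_{2}\geq A_{j}/(4c^{2})-1\geq
e^{b_{j}}/4-1>2$. This proves (\ref{claim}).

As $u$ is proper and $s\circ u$ is bounded above, the superlevel sets of
$Z\circ u$ are compact. So $Z\circ u$ attains a maximum, which exceeds
$-j_{0}$. An arbitrary $2$-plane $P$ lies within distance $C|dZ|_{P}|$ of a
plane in $\ker dZ$, locally uniformly. Therefore (\ref{claim}) and (\ref{lap})
give, near each maximum point and in conformal coordinates,
\[
\Delta(Z\circ u)\geq-C|du|\,|d(Z\circ u)| .
\]
By Hopf's strong maximum principle $Z\circ u$ is constant, and so $M$ is
compact. This is impossible because $r^{2}$ is strictly convex. Theorem
\ref{T3} is proved.

\begin{thebibliography}{CHR}
\small
\bibitem[An]{An} A. Ancona, Convexity at infinity and Brownian motion on
manifolds with unbounded negative curvature, Rev. Mat. Iberoam. 10 (1994),
189--220.

\bibitem[A1]{A1} M. Anderson, Complete minimal varieties in hyperbolic space,
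Invent. Math. 69 (1982), 477--494.

\bibitem[A2]{A2} M. Anderson, Complete minimal hypersurfaces in hyperbolic
$n$-manifolds, Comment. Math. Helv. 58 (1983), 264--290.

\bibitem[A3]{A3} M. Anderson, The Dirichlet problem at infinity for manifolds
of negative curvature, J. Differential Geom. 18 (1983), 701--721.

\bibitem[AS]{AS} M. Anderson, R. Schoen, Positive harmonic functions on
complete manifolds of negative curvature, Ann. of Math. 121 (1985), 429--461.

\bibitem[BL]{BL} V. Bangert, U. Lang, Trapping quasiminimizing submanifolds in
spaces of negative curvature, Comment. Math. Helv. 71 (1996), 122--143.

\bibitem[BO]{BO} R. Bishop, B. O'Neill, Manifolds of negative curvature, Trans.
Amer. Math. Soc. 145 (1969), 1--49.

\bibitem[Bo]{Bo} A. Borb\'{e}ly, The nonsolvability of the Dirichlet problem on
negatively curved manifolds, Differential Geom. Appl. 8 (1998), 217--237.

\bibitem[CHR]{CHR} J.-B. Casteras, I. Holopainen, J. Ripoll, Convexity at
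infinity in Cartan--Hadamard manifolds and applications to the asymptotic
Dirichlet and Plateau problems, Math. Z. 290 (2018), 221--250.

\bibitem[Ch]{Che} S.-Y. Cheng, Liouville theorem for harmonic maps, Proc.
Sympos. Pure Math. 36 (1980), 147--151.

\bibitem[Co]{Co} B. Coskunuzer, Asymptotic Plateau problem, arXiv:0907.0552.

\bibitem[Do]{Do} J. Douglas, Solution of the problem of Plateau, Trans. Amer.
Math. Soc. 33 (1931), 263--321.

\bibitem[Fe]{Fe} H. Federer, Geometric Measure Theory, Springer, 1969.

\bibitem[HS]{HS} R. Hardt, L. Simon, Boundary regularity and embedded solutions
for the oriented Plateau problem, Ann. of Math. 110 (1979), 439--486.

\bibitem[HH]{HH} E. Heinz, S. Hildebrandt, Some remarks on minimal surfaces in
Riemannian manifolds, Comm. Pure Appl. Math. 23 (1970), 371--377.

\bibitem[Hs]{Hs} E. P. Hsu, Brownian motion and Dirichlet problems at infinity,
Ann. Probab. 31 (2003), 1305--1319.

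\bibitem[La]{La} U. Lang, The asymptotic Plateau problem in Gromov hyperbolic
manifolds, Calc. Var. Partial Differential Equations 16 (2003), 31--46.

\bibitem[Li]{Li} F.-H. Lin, Plateau's problem for $H$-convex curves,
Manuscripta Math. 58 (1987), 497--511.

\bibitem[MY]{MY} W. Meeks, S.-T. Yau, The existence of embedded minimal
surfaces and the problem of uniqueness, Math. Z. 179 (1982), 151--168.

\bibitem[Mo]{Mo} C. B. Morrey, The problem of Plateau on a Riemannian manifold,
Ann. of Math. 49 (1948), 807--851.

\bibitem[RTe]{RTe} J. Ripoll, M. Telichevesky, Regularity at infinity of
Hadamard manifolds with respect to some elliptic operators and applications to
asymptotic Dirichlet problems, Trans. Amer. Math. Soc. 367 (2015), 1523--1541.

\bibitem[RT]{RT} J. Ripoll, F. Tomi, Complete minimal discs in Hadamard
manifolds, arXiv:1409.0138.

\bibitem[W]{W} A. F. Wood, Convex hulls and area minimizing currents in
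asymptotically locally hyperbolic manifolds, arXiv:2608.30700.
\end{thebibliography}

\end{document}
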